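\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mr}{\mathbb R}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mcs}{\mathcal S}
\newcommand{\intx}{\mathring X}
\newcommand{\tx}{\tilde x}
\newcommand{\tv}{\tilde v}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Support Theorems without Compact Support]
{Support Theorems for the Radiation Fields of Non-Compactly Supported Data on Asymptotically Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Helgason's support theorem holds for the radiation fields of rapidly decaying data on every asymptotically Euclidean manifold, which answers a question of S\'a Barreto. We also prove the local support theorem for data that decay like $e^{-r^p},$ where $p$ depends only on the metric at infinity, and we show that no single $p$ works for all manifolds.
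\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Let $X$ be a compact connected $C^\infty$ manifold with boundary, of dimension $n\geq 2.$ A metric $g$ on its interior $\intx$ is asymptotically Euclidean, in the sense of Melrose \cite{megs}, if for some boundary defining function $x$ and some collar of $\p X$
\begin{gather}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2} \text{ on } (0,\eps)\times\p X, \label{metric}
\end{gather}
where $h(x),$ $x\in[0,\eps],$ is a $C^\infty$ family of metrics on $\p X.$ We refer to \cite{jsb} for this normal form. We put $h_0=h(0)$ and $r=1/x,$ so that $g=dr^2+r^2h,$ and we let $r=1/\eps$ outside the collar. We denote by $\mcs(X)$ the space of functions in $C^\infty(X)$ which vanish to infinite order at $\p X.$ The space $L^2(X)$ is taken with respect to the volume of $g.$

Let $\Delta_g$ be the positive Laplacian and let $u$ solve
\begin{gather*}
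(\p_t^2+\Delta_g)u=0 \text{ on } \mr\times\intx, \quad u(0)=f_1,\quad \p_tu(0)=f_2,
\end{gather*}
with $f_1,f_2\in C_0^\infty(\intx).$ Friedlander \cite{fried0,fried1} showed that $x^{-\frac{n-1}{2}}u(s+\frac1x,x,y)$ is $C^\infty$ up to $x=0,$ and he introduced the forward radiation field
\begin{gather*}
\mcr_+(f_1,f_2)(s,y)=\lim_{x\to0}x^{-\frac{n-1}{2}}D_tu(s+\tfrac1x,x,y).
\end{gather*}
The map $f\mapsto\mcr_+(0,f)$ extends to a bounded operator from $L^2(X)$ to $L^2(\mr\times\p X),$ see \cite{fried1,sb03}. For an open set $\Omega\subset\p X$ and $s_0\in\mr$ we define
\begin{gather*}
H(\Omega,s_0)=\{z\in\intx:\ d_g(z,(x,y))<s_0+\tfrac1x \text{ for some } x\in(0,\eps),\ y\in\Omega\}.
\end{gather*}
The balls in this union increase as $x$ decreases. If $x_0\in(0,\eps),$ then $H(\p X,-1/x_0)=\{x<x_0\}.$ Finite speed of propagation shows that $\mcr_+(0,f)$ vanishes on $(-\infty,s_0)\times\Omega$ when $f$ vanishes in $H(\Omega,s_0).$ A support theorem is a converse to this statement.

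In $\mr^n,$ with $n$ odd, $\mcr_+(0,f)(s,\omega)$ is a multiple of $\p_s^{\frac{n-1}{2}}Rf(-s,\omega),$ where $R$ is the Radon transform, and $H(\Omega,s_0)$ is the union of the half-spaces $\lan z,\omega\ran>-s_0,$ $\omega\in\Omega.$ When $\Omega$ is the whole sphere and $f$ decays rapidly, the converse is Helgason's theorem \cite{helg}. It is false if $f$ only decays like a fixed power of $r.$ Local versions are due to Strichartz \cite{stri} and Wiegerinck \cite{wieg}.

On asymptotically Euclidean manifolds, S\'a Barreto proved the converse for $f\in C_0^\infty(\intx)$ and $s_0<0,$ first for $\Omega=\p X$ in \cite{sb03} and then for any open $\Omega$ in \cite{sb13}. In \cite[Question 1.1]{sb08} he asked whether the case $\Omega=\p X$ holds for $f\in\mcs(X),$ and he proved that it does if $n\geq3$ and $g$ is a warped product near $\p X.$ Our first result answers this question for every metric and in every dimension.

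\begin{thm}\label{global} Let $(X,g)$ be an asymptotically Euclidean manifold, let $s_0\in\mr,$ and suppose that $r^kf\in L^2(X)$ for every $k.$ Then $\mcr_+(0,f)$ vanishes on $(-\infty,s_0)\times\p X$ if and only if $f=0$ in $H(\p X,s_0).$ In particular, if $x_0\in(0,\eps),$ then $\mcr_+(0,f)=0$ for $s<-1/x_0$ if and only if $f=0$ for $x<x_0.$
\end{thm}

Rapid decay does not suffice for the local theorem. In $\mr^n,$ a nonzero function whose Fourier transform is in $C_0^\infty$ and vanishes on the lines spanned by $\Omega$ is real analytic, and its Radon transform vanishes on $\mr\times\Omega.$ The next result contains the main theorem of \cite{sb13}, and replaces compact support by a decay condition.

\begin{thm}\label{local} Let $(X,g)$ be an asymptotically Euclidean manifold. There exists $p,$ depending only on $(\p X,h_0),$ with the following property. Let $\Omega\subset\p X$ be open, let $s_0\in\mr,$ and let $f\in L^2(X)$ satisfy $e^{r^p}f\in L^2(H(\Omega,s_0)).$ Then $\mcr_+(0,f)$ vanishes on $(-\infty,s_0)\times\Omega$ if and only if $f=0$ in $H(\Omega,s_0).$
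\end{thm}

For the Radon transform exponential decay is enough, because differentiating $Rf(s,\omega)=0$ in $\omega$ shows that all moments of $f$ on the hyperplane vanish. One might expect the same on a manifold. This is false, and the dependence of $p$ on the manifold cannot be removed.

\begin{thm}\label{sharp} For every $n\geq5$ and every $p\geq 1$ there exist an asymptotically Euclidean manifold $(X,g)$ of dimension $n,$ an open set $\Omega\subset\p X,$ a number $s_0<0$ and $f\in\mcs(X)$ such that $e^{r^p}f\in L^2(X)$ and $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega,$ but $f$ does not vanish in $H(\Omega,s_1)$ for any $s_1\in\mr.$
\end{thm}

We do not determine the least $p$ for a given manifold, even when $\p X$ is a round sphere, and we do not treat $n\leq4$ in Theorem \ref{sharp}.

As in \cite{sb13}, the conclusion can be read in terms of sojourn times.

\begin{cor} Let $f,$ $\Omega$ and $s_0$ be as in Theorem \ref{local}, or as in Theorem \ref{global} with $\Omega=\p X,$ and suppose that $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega.$ If a unit speed geodesic $\gamma$ converges to a point of $\Omega$ and $\lim_{t\to\infty}(t-r(\gamma(t)))<s_0,$ then $f=0$ near $\gamma(0).$
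\end{cor}
\begin{proof} For large $t$ we have $\gamma(t)\in(0,\eps)\times\Omega$ and $d_g(\gamma(0),\gamma(t))\leq t<s_0+r(\gamma(t)).$ So $\gamma(0)$ belongs to the open set $H(\Omega,s_0).$
\end{proof}

The proof of Theorem \ref{global} uses the scaling vector field as a multiplier in a region $|t|<r+K,$ which is larger than the one where the radiation field vanishes. That such an enlargement gives a favorable sign underlies the work of Alexakis, Schlue and Shao \cite{ass} on perturbations of Minkowski space. They assume vanishing on the enlarged part of null infinity as well. Instead, we integrate $N$ times in $t,$ which makes the radiation field $O(C^N/N!)$ on the extra interval, and we work modulo polynomials in $t.$

The proof of Theorem \ref{local} iterates a quantitative form of Tataru's unique continuation theorem \cite{tataru} along a family of hyperboloids. The idea that low frequency estimates can be iterated is due to Tataru, and was developed by Laurent and L\'eautaud \cite{ll} and by Bosi, Kurylev and Lassas \cite{bkl}. We need constants that are uniform up to null infinity, where $\p_t$ becomes null, so we prove the local estimate we use. The example in Theorem \ref{sharp} adapts the constructions of Pli\'s \cite{plis}, Filonov \cite{filonov} and Alinhac and Baouendi \cite{ab}.

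\section{The solution near null infinity}\label{prelim}

If $f\in C_0^\infty(\intx)$ vanishes in $H(\Omega,s_0),$ the solution with data $(0,f)$ vanishes when $y\in\Omega$ and $0\leq t<s_0+1/x.$ Hence $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega.$ The same holds for $f\in L^2(X),$ which can be approximated by functions in $C_0^\infty(\intx)$ that vanish in $H(\Omega,s_0-1/k).$ This proves the ``if'' parts of Theorems \ref{global} and \ref{local}. It also shows that in Theorem \ref{local} we may set $f=0$ outside $H(\Omega,s_0),$ and so assume that $e^{r^p}f\in L^2(X).$

Next let $\varphi\in C_0^\infty(-\eta,\eta)$ be even, with $\eta<1,$ and let $f_\varphi=\int\varphi(t)\cos(t\sqrt{\Delta_g})f\,dt.$ Then $\mcr_+(0,f_\varphi)=\varphi*_s\mcr_+(0,f),$ and finite speed of propagation gives
\begin{gather*}
\|\Delta_g^kf_\varphi\|_{L^2(r>R)}\leq C_k\|f\|_{L^2(r>R-1)}.
\end{gather*}
Since $(\intx,g)$ has bounded geometry, elliptic regularity turns these into pointwise bounds. Letting $\varphi$ approach the delta function, we see that it suffices to prove the ``only if'' parts for real valued $f\in\mcs(X),$ which in the case of Theorem \ref{local} satisfy, for some $c>0,$
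\begin{gather}
|\nabla^jf|\leq C_je^{-cr^p},\quad j=0,1,2,\dots \label{decay}
\end{gather}

From now on $u=\cos(t\sqrt{\Delta_g})f.$ This function is even in $t,$ and it is the time derivative of the solution with data $(0,f).$ In the collar write $d\mathrm{vol}_g=J\,dr\,d\mathrm{vol}_{h_0}$ and set $w=J^{1/2}u.$ Then
\begin{gather}
\p_t^2w-\p_r^2w+r^{-2}L(x)w=0,\qquad L(x)=-\dive_{h_0}\big(h(x)^{-1}d_y\,\cdot\big)+V(x,y), \label{eqw}
\end{gather}
where $V$ is real and $C^\infty$ up to $x=0,$ and $V(0,y)=(n-1)(n-3)/4.$ With $s=t-r,$ the function $v(x,s,y)=w(s+\frac1x,\frac1x,y)$ satisfies
\begin{gather}
Pv=0,\qquad P=2\p_x\p_s+\p_xx^2\p_x-L(x). \label{eqv}
\end{gather}

We will use the freedom to replace $r$ by $r+K,$ where $K\in\mr.$ This preserves the form \eqref{metric} in a smaller collar and does not change $w$ or $h_0.$ It replaces $s$ by $s-K$ and $h(x)$ by
\begin{gather}
(1-Kx)^2\,h\Big(\frac{x}{1-Kx}\Big). \label{shift}
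\end{gather}

\begin{lemma}\label{bounds} Let $f\in\mcs(X)$ and $s_1\in\mr.$ Then $v$ is $C^\infty$ up to $x=0,$ and $v|_{x=0}=i\mcr_+(0,f).$ On the set $\{0\leq x\leq\eps/2,\ -1/x\leq s\leq s_1\},$ every derivative of $v$ is $O((1+|s|)^{-k})$ for every $k.$ If $f$ satisfies \eqref{decay}, then $|v|\leq Ce^{-c'|s|^p}$ on this set, for some $c'>0.$
\end{lemma}
\begin{proof} Use a dyadic partition of unity to write $f=f_0+\sum_bf_b.$ Here $f_0\in C_0^\infty(\intx),$ $b$ runs over the powers of $2$ larger than $\max\{2s_1,10/\eps\},$ and $f_b$ is supported in $b\leq r\leq4b.$ By Friedlander's theorem the corresponding functions $v_0$ and $v_b$ are smooth up to $x=0,$ and $v_0$ vanishes when $t\geq0$ and $s$ is very negative.

By finite speed of propagation, the part of the support of $v_b$ in $\{t\geq0,\ s\leq b/2\}$ is contained in $\{r\geq b/4,\ s\geq-4b\}.$ In the variables $x'=bx$ and $s'=s/b,$
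\begin{gather*}
P=2\p_{x'}\p_{s'}+\p_{x'}x'^2\p_{x'}-L(x'/b).
\end{gather*}
Consider the fixed compact set
\begin{gather*}
\mathcal O=\{0\leq x'\leq5,\ -5\leq s'\leq\tfrac12,\ x's'\geq-1\}\times\p X.
\end{gather*}
On $\mathcal O$ the coefficients of $P$ are bounded in $C^\infty$ uniformly in $b,$ and $s'-x'/25$ is a time function. The face $x's'=-1$ is the initial surface, and $v_b$ vanishes near the faces $x'=5$ and $s'=-5.$ The faces $x'=0$ and $s'=\frac12$ are characteristic and belong to the future boundary, so the energy flux through them has a favorable sign. The usual energy estimates for $v_b$ and its derivatives, and Sobolev's inequality, give for every $k$ constants $C$ and $m,$ independent of $b,$ such that
\begin{gather*}
\|v_b\|_{C^k(\mathcal O)}\leq Cb^m\sum_{j\leq m}\sup|\nabla^jf_b|.
\end{gather*}
Returning to the variables $(x,s)$ costs a factor $b^k.$ Only the terms with $4b\geq-s$ contribute at a given $s,$ and the lemma follows by summing over $b.$
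\end{proof}

\begin{lemma}\label{flat} Let $f\in\mcs(X)$ and suppose that $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega.$ Then all derivatives of $w$ are $O(r^{-\infty}),$ uniformly for $|t|\leq r+s_0$ and $y$ in a compact subset of $\Omega.$
\end{lemma}
\begin{proof} We follow the power series argument of \cite{sb03}. Suppose that $\p_x^jv=0$ on $\{x=0,\ s<s_0,\ y\in\Omega\}$ for $j\leq k,$ which is the hypothesis when $k=0.$ Applying $\p_x^k$ to \eqref{eqv} gives $\p_s\p_x^{k+1}v=0$ on this set. By Lemma \ref{bounds}, $\p_x^{k+1}v\to0$ as $s\to-\infty,$ and so $\p_x^{k+1}v=0$ there. Taylor's formula in $x$ and the uniform bounds of Lemma \ref{bounds} now give the result for $t\geq0,$ and $w$ is even in $t.$
\end{proof}

\section{The proof of Theorem \ref{global}}

We will prove the following lemma. It shows that $f$ satisfies the hypothesis of Theorem \ref{local}, which then gives Theorem \ref{global}. (For $s_0<0$ one can use \cite{sb13} instead.)

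\begin{lemma}\label{compact} If $f\in\mcs(X)$ is real and $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\p X,$ then $f\in C_0^\infty(\intx).$
\end{lemma}
\begin{proof} By \eqref{shift}, replacing $r$ by $r+K$ adds $2Kh_0^{-1}$ to $\p_xh^{-1}(0).$ Taking $K$ large, we may therefore assume that there are $D>0$ and $r_0>1$ such that $\mcr_+(0,f)=0$ for $s<-D,$ and $\p_xh^{-1}\geq h^{-1}$ for $r\geq r_0.$ Then, as quadratic forms on $L^2(\p X,h_0),$
\begin{gather}
\p_xL\geq L-C \quad\text{and}\quad L\geq-C \quad\text{for } r\geq r_0. \label{mono}
\end{gather}
In this proof the constants $C$ do not depend on the integer $N\geq2$ below. Let
\begin{gather*}
w_N(t,r,y)=\int_0^t\frac{(t-t')^{N-1}}{(N-1)!}\,w(t',r,y)\,dt'.
\end{gather*}
Since $\p_t^Nw_N=w$ and the coefficients of \eqref{eqw} do not depend on $t,$ the function $(\p_t^2-\p_r^2+r^{-2}L)w_N$ is a polynomial in $t$ of degree less than $N.$

In the region $|t|\leq r,$ $r\geq r_0,$ we use the coordinates $\tau=\log r$ and $\theta=t/r\in[-1,1].$ Then $r\p_r=\p_\tau-\theta\p_\theta$ and $r\p_t=\p_\theta,$ and so
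\begin{gather*}
r^2(\p_r^2-\p_t^2)=\p_\tau^2-(2\theta\p_\theta+1)\p_\tau+\mathcal L,\qquad \mathcal L=-\p_\theta(1-\theta^2)\p_\theta.
\end{gather*}
Let $\mathcal P$ be the space of polynomials in $\theta$ of degree less than $N,$ with coefficients depending on $(\tau,y).$ Let $\Pi$ be the orthogonal projection onto $\mathcal P$ in $L^2(d\theta),$ and let $W=w_N-\Pi w_N.$ The operators $\p_\tau,$ $\theta\p_\theta,$ $\mathcal L$ and $L$ all preserve $\mathcal P.$ Writing $'$ for $\p_\tau,$ we therefore have
\begin{gather}
W''-(2\theta\p_\theta+1)W'+\mathcal LW-LW\in\mathcal P. \label{modp}
\end{gather}
With norms and inner products taken in $L^2([-1,1]\times\p X),$ we define
\begin{gather*}
\mathcal E(\tau)=\|W'\|^2+\lan\mathcal LW,W\ran-\lan LW,W\ran.
\end{gather*}
Since $W'$ is orthogonal to $\mathcal P$ and $L'=-r^{-1}\p_xL,$ pairing \eqref{modp} with $W'$ gives
\begin{gather*}
\mathcal E'=2\lan(2\theta\p_\theta+1)W',W'\ran+r^{-1}\lan(\p_xL)W,W\ran.
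\end{gather*}
The first term equals $2\sum_\pm\int_{\p X}|W'(\tau,\pm1,y)|^2,$ which is nonnegative. The Legendre polynomials $P_j$ satisfy $\mathcal LP_j=j(j+1)P_j,$ so $\lan\mathcal LW,W\ran\geq N(N+1)\|W\|^2.$ Using \eqref{mono} we find that, for large $N,$
\begin{gather}
(e^{-1/r}\mathcal E)'=e^{-1/r}\Big(\mathcal E'+\frac{\mathcal E}{r}\Big)\geq\frac{e^{-1/r}}{r}\big(N(N+1)-C\big)\|W\|^2\geq\frac{\|W\|^2}{r}. \label{monoe}
\end{gather}

We now estimate $\mathcal E$ at both ends. At $r=r_0,$ the functions $w_N$ and $d_yw_N$ are bounded by $Cr_0^N/N!,$ so
\begin{gather}
-\mathcal E(\log r_0)\leq\lan LW,W\ran\leq C(r_0^N/N!)^2. \label{inner}
\end{gather}
Since $\Pi$ commutes with $\p_\tau$ and with $\mathcal L,$ \eqref{mono} also gives
\begin{gather}
\mathcal E\leq\|w_N'\|^2+C\|w_N\|^2+\int_{\p X}\int_{-r}^r\frac{r^2-t^2}{r}\,|\p_tw_N|^2\,dt. \label{upper}
\end{gather}
Fix $N$ and let $r\to\infty.$ By parity it is enough to consider $t\geq0.$ For $t\leq r-D,$ Lemma \ref{flat} shows that $w_N$ and its derivatives are $O(r^{-\infty}).$ For $r-D\leq t\leq r,$ Lemma \ref{bounds} gives $|w|\leq C$ and $(\p_t+\p_r)w=-x^2\p_xv=O(r^{-2}).$ Hence, in this strip,
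\begin{gather*}
w_N=O(1),\qquad |\p_tw_N|\leq C\frac{D^{N-1}}{(N-1)!}+O(r^{-\infty}),\\
w_N'=r(\p_t+\p_r)w_N-(r-t)\p_tw_N=O(1).
\end{gather*}
The strip has length $D/r$ in $\theta,$ so the first two terms on the right of \eqref{upper} tend to zero. Also $(r^2-t^2)/r\leq2D$ in the strip. Therefore
\begin{gather}
\limsup_{\tau\to\infty}\mathcal E(\tau)\leq C\big(D^N/(N-1)!\big)^2. \label{outer}
\end{gather}
Let $R=2\max\{D,r_0\}.$ Integrating \eqref{monoe} and using \eqref{inner} and \eqref{outer}, we obtain
\begin{gather}
\int_{r_0}^\infty\|W\|^2\,\frac{dr}{r^2}\leq C\Big(\frac{R^N}{N!}\Big)^2. \label{key}
\end{gather}

It remains to recover $f$ from $W.$ Rodrigues' formula and $N$ integrations by parts give
\begin{gather*}
\int_{-1}^1WP_N\,d\theta=\int_{-1}^1w_NP_N\,d\theta=\frac{r^N}{2^NN!}\int_{-1}^1w(r\theta,r,y)(1-\theta^2)^N\,d\theta.
\end{gather*}
We have $\|P_N\|_{L^2}\leq1$ and $c_N=\int_{-1}^1(1-\theta^2)^Nd\theta\geq1/N.$ If $2R<r_1<r_2,$ it follows from \eqref{key} that
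\begin{gather*}
\Big\|\frac1{c_N}\int_{-1}^1w(r\theta,r,y)(1-\theta^2)^N\,d\theta\Big\|_{L^2([r_1,r_2]\times\p X)}\leq Cr_2N\Big(\frac{2R}{r_1}\Big)^N.
\end{gather*}
As $N\to\infty$ the right side tends to zero, while $c_N^{-1}(1-\theta^2)^N$ tends to the delta function. So $w(0,r,y)=0,$ that is $f=0,$ for $r>2R.$
\end{proof}

\section{The proof of Theorem \ref{local}}

We begin with two local lemmas. Points of $\mr^{n+1}$ are written $q=(S,Z)$ with $S\in\mr,$ and $\sigma$ is the first component of a covector $\Xi.$ Let
\begin{gather*}
Q=\sum\p_ja^{jk}\p_k+\sum a^j\p_j+a^0,\qquad a(\Xi,\Xi')=\sum a^{jk}\Xi_j\Xi'_k,
\end{gather*}
where $a^{jk}=a^{kj},$ and the coefficients are real, independent of $S,$ and of $C^2$ norm at most $M$ on $|Z|<1.$ Let $\psi$ be a real $C^2$ function on $|q|<1$ with $\psi(0)=0,$ whose gradient and Hessian have norm at most $M.$ Put $\nu=d\psi(0).$ We assume that, at $q=0$ and for all $\Xi,$
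\begin{gather}
a(\nu,\nu)\geq1/M,\qquad |\Xi|^2\leq Ma(\Xi,\Xi)+M^2\big(\sigma^2+a(\Xi,\nu)^2\big). \label{nondeg}
\end{gather}
Unless otherwise stated, the constants in these two lemmas depend only on $M$ and $n.$ The first lemma is a variant of H\"ormander's Carleman estimate \cite[Chapter 28]{hor}.

\begin{lemma}\label{carleman} There exist positive constants $K,$ $r_*,$ $\mu_0$ and $C_1$ such that, if
\begin{gather*}
\phi(q)=\nu\cdot q+\tfrac K2(\nu\cdot q)^2-(M+2)|q|^2,
\end{gather*}
then for $\mu\geq\mu_0$ and real $E\in C_0^2(\{|q|<r_*\})$ we have, with $L^2$ norms,
\begin{gather*}
\|E\|\leq C_1\big(\mu^{-3/2}\|e^{\mu\phi}Qe^{-\mu\phi}E\|+\mu^{-1}\|\p_SE\|\big).
\end{gather*}
\end{lemma}
\begin{proof} Let $Q_0=\sum\p_ja^{jk}\p_k.$ Then $e^{\mu\phi}Q_0e^{-\mu\phi}=Q_1-\mu Q_2,$ where $Q_1=Q_0+\mu^2a(d\phi,d\phi)$ is symmetric and $Q_2=2a(d\phi,d\,\cdot)+(Q_0\phi)$ is skew-symmetric. Thus
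\begin{gather*}
\|(Q_1-\mu Q_2)E\|^2=\|Q_1E\|^2+\mu^2\|Q_2E\|^2+\mu\lan[Q_2,Q_1]E,E\ran.
\end{gather*}
In what follows $C$ does not depend on $K,$ provided $r_*$ is small and $\mu_0$ is large in terms of $K.$ Integration by parts gives
\begin{gather*}
\lan[Q_2,Q_1]E,E\ran\geq4\int\big(\phi''(a\,dE,a\,dE)+\mu^2\phi''(a\,d\phi,a\,d\phi)E^2\big)-C\big(\|\nabla E\|^2+\mu^2\|E\|^2\big).
\end{gather*}
Since $\phi''=K\nu\otimes\nu-2(M+2)I$ and $a(\nu,d\phi)\geq1/(2M)$ on $|q|<r_*,$ this is at least
\begin{gather*}
(K/M^2-C)\mu^2\|E\|^2-C\|\nabla E\|^2.
\end{gather*}
On $|q|<r_*$ the second inequality in \eqref{nondeg} holds with $d\phi$ in place of $\nu$ and $\frac12|\Xi|^2$ on the left. We apply it to $\Xi=dE,$ and use
\begin{gather*}
\int a(dE,dE)=\mu^2\int a(d\phi,d\phi)E^2-\lan Q_1E,E\ran,\qquad 2a(dE,d\phi)=Q_2E-(Q_0\phi)E.
\end{gather*}
This gives
\begin{gather*}
\|\nabla E\|^2\leq C\big(\mu^2\|E\|^2+\mu^{-2}\|Q_1E\|^2+\|Q_2E\|^2+\|\p_SE\|^2\big).
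\end{gather*}
Fixing $K$ large, we conclude that
\begin{gather*}
\mu^3\|E\|^2+\mu\|\nabla E\|^2\leq\|(Q_1-\mu Q_2)E\|^2+C\mu\|\p_SE\|^2.
\end{gather*}
The lower order terms of $Q$ are absorbed when $\mu$ is large.
\end{proof}

We denote by $G_\alpha$ the convolution in the first variable with the Gaussian $(2\pi\alpha)^{-1/2}e^{-S^2/2\alpha}.$ Thus $G_\alpha G_{\alpha'}=G_{\alpha+\alpha'},$ and the part of this Gaussian on $S\geq T\geq0$ has mass at most $e^{-T^2/2\alpha}.$ The next lemma is a form of the local estimates in \cite{bkl,ll}. The subharmonicity argument at the end of its proof is the one behind Kashiwara's watermelon theorem, see \cite{sjo}.

\begin{lemma}\label{step} There exist $\delta\in(0,1)$ and $C$ with the following property. Let $\la\geq1,$ and let $U$ be real with $\|U\|_{C^2(\mr\times\{|Z|<1\})}\leq1.$ If
\begin{gather*}
|QU|\leq e^{-\la/\delta} \text{ on } \{|q|<1\},\qquad |U|\leq e^{-\la/\delta} \text{ on } \{|q|<1,\ \psi>\delta\},
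\end{gather*}
then $|G_{1/\la}U(0)|\leq Ce^{-\delta\la}.$
\end{lemma}
\begin{proof} Let $b=\p_S\psi(0).$ Reflecting in $S$ if necessary, we may assume that $b\geq0.$ Let $\mu=\theta\la,$ where $\theta>0$ is small and will be fixed at the end. Then $\delta$ is taken small in terms of $\theta.$ Constants that depend on $\theta$ are written $C_\theta.$ We may assume that $\mu\geq\mu_0$ and that $r_*\leq\frac12,$ $KMr_*\leq1$ and $KM^2r_*^2\leq1.$

If $|q|\leq r_*$ and $\psi(q)\leq\theta^2,$ then $-1/K\leq\nu\cdot q\leq\theta^2+M|q|^2,$ and so $\phi(q)\leq2\theta^2-|q|^2.$ If $|q|\leq r_*$ and $\psi(q)\geq\theta^2,$ then $|U|\leq e^{-\la/\delta}$ in a ball of radius $\theta^2/(2M)$ about $q.$ The $C^2$ bound then gives $|\nabla U(q)|\leq C_\theta e^{-\la/2\delta}.$ In both cases
\begin{gather}
|U|+|\nabla U|\leq C_\theta\exp\big(\mu(2\theta^2-\phi-|q|^2)\big),\qquad |q|\leq r_*. \label{apriori}
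\end{gather}
Let $\chi\in C_0^\infty(\{|q|<r_*\})$ satisfy $0\leq\chi\leq 1$ and equal $1$ for $|q|\leq r_*/2.$ Set
\begin{gather*}
W=G_{1/\la}(\chi U),\qquad E=e^{\mu\phi}W.
\end{gather*}
Both are entire functions of $S.$ Let $q=(S,Z)$ and $q'=(S',Z)$ be real, with $|q'|\leq r_*,$ let $T=S-S'$ and let $\gamma\in\mr.$ Since $\phi$ is quadratic and $\p_S\phi(q')=b+O(|q'|),$ completing the square in $T$ gives
\begin{multline*}
\re\big(\theta\phi(S+i\gamma,Z)-\theta\phi(q')-\tfrac12(T+i\gamma)^2\big)+\theta(2\theta^2-|q'|^2)\\
\leq\tfrac12\theta^2b^2+C\theta^3+\gamma^2-\tfrac\theta2|q'|^2-\tfrac14(T-\theta b)^2
\leq m+\gamma^2-\tfrac\theta{12}\big(|q|^2+|q'|^2\big),
\end{multline*}
where $m=\frac12\theta^2b^2+C\theta^3.$ Together with \eqref{apriori}, this shows that
\begin{gather}
\begin{gathered}
|E(S+i\gamma,Z)|\leq C_\theta\la^{1/2}e^{\la(m+\gamma^2)-\mu|q|^2/12},\\
|\nabla E(q)|\leq C_\theta\la^{3/2}(1+|q|)e^{\la m-\mu|q|^2/12}.
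\end{gathered}\label{boundE}
\end{gather}
It also shows that $|e^{\mu\phi}G_{1/\la}[Q,\chi]U|\leq C_\theta\la^{1/2}e^{\la m-\mu r_*^2/48}.$ Since $Q$ commutes with $G_{1/\la},$
\begin{gather*}
e^{\mu\phi}Qe^{-\mu\phi}(\chi E)=\chi e^{\mu\phi}G_{1/\la}\big(\chi QU+[Q,\chi]U\big)+e^{\mu\phi}[Q,\chi]W.
\end{gather*}
Because $m=O(\theta^2),$ the $L^2$ norm of this function and the $H^1$ norm of $(1-\chi)E$ are at most $C_\theta e^{-c\mu},$ with $c=r_*^2/100.$ Lemma \ref{carleman}, applied to $\chi E,$ gives
\begin{gather}
\|E\|\leq C_1\mu^{-1}\|\p_SE\|+C_\theta e^{-c\mu}. \label{applied}
\end{gather}

Now take $\gamma=\theta/(8C_1)$ and use the Fourier transform in $S.$ The contribution of the frequencies $|\sigma|\leq\mu/(2C_1)$ to the right side of \eqref{applied} can be absorbed by the left side. The other frequencies satisfy $|\sigma|\leq2\gamma^{-1}e^{-2\la\gamma^2}e^{\gamma|\sigma|},$ so their contribution is at most $C_\theta e^{-2\la\gamma^2}\sum_\pm\|E(\cdot\pm i\gamma,\cdot)\|.$ By \eqref{boundE},
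\begin{gather*}
\|E\|\leq C_\theta\la^{1/2}e^{\la(m-\gamma^2)}.
\end{gather*}
We interpolate this with the gradient bound in \eqref{boundE}, using $\|E\|_\infty\leq C\|E\|^{\frac2{n+3}}\|\nabla E\|_\infty^{\frac{n+1}{n+3}}.$ We find $\kappa\in(0,1),$ independent of $\theta,$ such that for small $\theta$
\begin{gather}
\|E\|_\infty\leq C_\theta\exp\big(\la\theta^2(\tfrac12b^2-\kappa)\big). \label{gain}
\end{gather}

For a large enough $C_\theta,$ consider the subharmonic function
\begin{gather*}
\Theta(\tau)=\frac1{\la\theta^2}\log\frac{|W(\theta\tau,0)|}{C_\theta},\qquad \tau\in\mathbb C,\quad|\tau|\leq M+2.
\end{gather*}
The bound $|U|\leq1$ and \eqref{gain} give
\begin{gather}
\Theta(\tau)\leq\tfrac12(\im\tau)^2,\qquad\text{and}\qquad\Theta(\tau)\leq\tfrac12b^2-b\tau-\kappa+C\theta \ \text{ for real }\tau. \label{theta}
\end{gather}
If $b^2\leq\kappa,$ then $\Theta(0)\leq-\kappa/2+C\theta.$

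Suppose instead that $b^2>\kappa.$ Then $\psi(S,0)>\delta$ for $\theta^2\leq S\leq\sqrt\kappa/(2M),$ so $|U(S,0)|\leq e^{-\la/\delta}$ on this interval. Estimating the Gaussian outside of it, we see that
\begin{gather*}
\Theta_1(\tau)=\Theta(\tau)+\tfrac12\re(\tau^2)-C\theta\leq0 \quad\text{if } \re\tau\geq0.
\end{gather*}
By \eqref{theta}, $\Theta_1\leq-\kappa/2$ on $[b,b+\sqrt\kappa].$ This interval contains one of finitely many fixed segments in $(0,M+2).$ We compare $\Theta_1$ with the harmonic measure of that segment in the right half-disc and apply Hopf's lemma at $0.$ This gives $\kappa_1\in(0,1),$ independent of $\theta,$ such that $\Theta_1\leq-\kappa_1\re\tau$ when $|\tau|\leq\kappa_1$ and $\re\tau\geq0.$ Hence
\begin{gather*}
\Theta(\tau)\leq\tfrac12(\im\tau)^2-\kappa_1\max\{\re\tau,0\}+C\theta,\qquad|\tau|\leq\kappa_1.
\end{gather*}
Taking the mean over the circle $|\tau|=\kappa_1/\pi,$ we get $\Theta(0)\leq-\frac34(\kappa_1/\pi)^2+C\theta.$

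In both cases we can now fix $\theta$ so that $\Theta(0)$ is at most a negative constant. Since $|G_{1/\la}U(0)-W(0)|\leq2e^{-\la r_*^2/8},$ the lemma follows.
\end{proof}

We return to the manifold. Near each $y_0\in\p X$ we choose coordinates $y,$ centered at $y_0$ and defined for $|y|<3,$ in which $h_0^{-1}\geq3I.$ Dilated normal coordinates will do, and in them $h_0^{-1}$ and its derivatives have bounds that depend only on $(\p X,h_0).$

\begin{lemma}\label{iterate} There exists $p,$ depending only on $(\p X,h_0),$ with the following property. Let $f\in\mcs(X)$ be real and satisfy \eqref{decay}. Suppose that $\mcr_+(0,f)=0$ on $(-\infty,\eta)\times\Omega$ for some $\eta>0,$ and let $y_0\in\Omega.$ Then there exists $\rho_0$ such that $u=0$ on the set $\{r^2(1-|y|^2)-t^2>2\rho_0\}.$
\end{lemma}
\begin{proof} Let $\chi\in C^\infty(\mr)$ equal $1$ on $(-\infty,0]$ and $0$ on $[\eta,\infty).$ Define
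\begin{gather*}
\tv=\chi(t-r)\chi(-t-r)\,v \ \text{ for } x>0,\qquad \tv=0 \ \text{ for } x\leq0,
\end{gather*}
and extend the coefficients of $P$ smoothly to $x<0.$ For $x>0$ the function $\tv$ is even in $t,$ and by Lemma \ref{bounds} it is bounded together with its derivatives in $(t,r,y).$ Since $\p_s=\p_t$ and $\p_x=-r^2(\p_t+\p_r),$ its derivatives of order at most two in $(s,x,y)$ are $O(x^{-4}).$ For $y$ near $y_0,$ Lemma \ref{flat} shows that $\tv$ is smooth across $x=0$ and that these derivatives are bounded. The function $P\tv$ vanishes if $x\leq 0$ or $|t|<r.$

Let $B$ be a large parameter. For a point $q=(s,x,y)$ with $x>0$ put $\ell(q)=r-|t|.$ Let $\tx=x+B^{-2}$ and
\begin{gather*}
\Psi=\frac{x(r^2-t^2)}{\tx}-\frac{|y|^2}{\tx^2}=-\frac{s(2+xs)}{\tx}-\frac{|y|^2}{\tx^2}.
\end{gather*}
The first expression shows that $\Psi$ is even in $t,$ and the second that it is smooth across $x=0.$ At points where $x>0$ and $\Psi>0$ we have
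\begin{gather}
\Psi\leq r^2,\qquad \Psi\leq2\ell/\tx,\qquad |y|^2\leq2\ell\tx. \label{psi}
\end{gather}
In particular $|y|^2\leq3$ if also $\ell\leq2B.$

We first check that Lemma \ref{step} applies uniformly. Let $q$ satisfy $x>0,$ $t\geq0,$ $\Psi(q)\geq\rho_0$ and $\ell=\ell(q)<B.$ By \eqref{psi}, $\tx$ is small if $\rho_0$ and $B$ are large. Also $\ell\tx\leq1+1/B.$ We parametrize the points $q'=(s',x',y')$ near $q$ by $(S,Z),$ $Z=(Z_1,Z'),$ where
\begin{gather}
s'=s+\tfrac14\ell S,\qquad x'=x+\tfrac14\tx Z_1,\qquad y'=y+\tfrac14\sqrt{\ell\tx}\,Z'. \label{box}
\end{gather}
Let $Q=\frac1{16}\ell\tx P$ and $\psi=(\tx/\ell)(\Psi(q')-\Psi(q)).$ The principal symbol of $Q$ is
\begin{gather*}
a(\Xi,\Xi)=2\sigma\xi+\frac{\ell x'^2}{\tx}\,\xi^2+h^{-1}(x',y')(\zeta,\zeta),\qquad\Xi=(\sigma,\xi,\zeta).
\end{gather*}
If $\rho_0$ and $B$ are large, then $h^{-1}\geq2I,$ and the $C^2$ norms of $\psi$ and of the coefficients of $Q$ are bounded in terms of $(\p X,h_0).$ Indeed, each derivative of $h$ or $V$ in $Z_1$ carries a factor $\tx.$ Put $\beta=x\ell\in[0,1]$ and $\hat y=y/\sqrt{\ell\tx},$ so that $|\hat y|^2\leq2.$ At the origin, up to errors which are $O(1/B),$
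\begin{gather*}
a(\Xi,\Xi)=2\sigma\xi+\beta\xi^2+h^{-1}(\zeta,\zeta),\qquad \nu=-\tfrac12\big(1-\beta,\ 1-|\hat y|^2,\ \hat y\big).
\end{gather*}
For these expressions,
\begin{gather*}
4a(\nu,\nu)\geq2(1-\beta)(1-|\hat y|^2)+\beta(1-|\hat y|^2)^2+2|\hat y|^2\geq1.
\end{gather*}
Moreover, if $\sigma=0$ and $a(\Xi,\Xi)\leq0,$ then $\zeta=0$ and $\beta\xi=0,$ and so $a(\Xi,\nu)=-\xi/2.$ Thus $a$ is positive definite on $\{\sigma=a(\Xi,\nu)=0\}.$ By compactness, \eqref{nondeg} holds for large $B,$ with $M$ depending only on $(\p X,h_0).$

Let $\delta$ be the constant given by Lemma \ref{step}, and define
\begin{gather*}
\delta_1=\frac{\delta}{32},\qquad C_2=\frac{2}{\delta\delta_1},\qquad p=3+\frac{3\log(4C_2)}{\log(1+\delta/2)}.
\end{gather*}
For $\rho\geq\rho_0$ and $\Lambda\leq B^{p-1},$ let $\mathcal H(\rho,\Lambda)$ be the statement that
\begin{gather}
|G_{\ell(q)^2/\la}\tv(q)|\leq e^{-\delta_1\la} \quad\text{for all } \la\in[B,\Lambda] \label{hyp}
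\end{gather}
at every $q$ with $x>0,$ $\Psi(q)\geq\rho$ and $\ell(q)\leq2B.$ Here $G$ acts in $s,$ or equivalently in $t.$

If $\ell(q)\geq B,$ Lemma \ref{bounds} shows that $|\tv|\leq Ce^{-c'(B/2)^p}$ at the times within $\ell(q)/2$ of $q.$ The left side of \eqref{hyp} is then at most $Ce^{-c'(B/2)^p}+Ce^{-\la/8},$ so \eqref{hyp} holds at such points when $B$ is large. By \eqref{psi}, $\Psi\geq2B^3$ implies $\ell\geq B.$ Hence $\mathcal H(2B^3,B^{p-1})$ is true.

We claim that, if $B$ is large,
\begin{gather}
\mathcal H(\rho,\Lambda)\ \Longrightarrow\ \mathcal H\Big(\frac{\rho}{1+\delta/2},\frac{\Lambda}{4C_2}\Big),\quad\text{provided } \frac{\rho}{1+\delta/2}\geq\rho_0. \label{induction}
\end{gather}
Let $\Psi(q)\geq\rho/(1+\delta/2)$ and $B\leq\la\leq\Lambda/(4C_2).$ We may assume that $\ell=\ell(q)<B$ and, by symmetry, that $t\geq0.$ Put $\alpha=\ell^2/\la$ and $\alpha_1=\alpha/C_2,$ and let $U$ be the function $B^{-11}G_{\alpha_1}\tv$ written in the coordinates \eqref{box}. We verify the hypotheses of Lemma \ref{step}.

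If $x\leq2B^{-2},$ then $|y'|=O(B^{-1/2})$ for $|Z|<1,$ so $y'$ is near $y_0.$ If $x>2B^{-2},$ then $x'\geq B^{-2}.$ In both cases the derivatives of $\tv$ of order at most two are $O(B^8),$ and therefore $\|U\|_{C^2}\leq1.$

Let $q'$ correspond to a point of the unit ball, with $x'>0.$ We have $\ell(q')=\min\{-s',2/x'+s'\},$ $\frac34\ell\leq-s'\leq\frac54\ell$ and $x'\leq\frac54\tx.$ Since $\ell\tx\leq1+1/B,$ it follows that
\begin{gather}
\ell/4\leq\ell(q')\leq2\ell. \label{compare}
\end{gather}
As $P\tv$ vanishes for $|t|<r,$ this gives $|QU|\leq e^{-C_2\la/32}$ on the unit ball. If in addition $\psi(q')>\delta,$ then by \eqref{psi}
\begin{gather*}
\Psi(q')>\Psi(q)+\delta\ell/\tx\geq(1+\delta/2)\Psi(q)\geq\rho.
\end{gather*}
By \eqref{compare}, $\alpha_1=\ell(q')^2/\la'$ with $\la'\in[C_2\la/16,4C_2\la]\subset[B,\Lambda].$ So $\mathcal H(\rho,\Lambda)$ gives $|U(q')|\leq e^{-\delta_1C_2\la/16}=e^{-\la/8\delta}.$ Where $x'\leq0$ we have $U=0.$

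The operator $G_{\alpha-\alpha_1}$ in the variable $s$ is $G_{1/\la_*}$ in the variable $S,$ where
\begin{gather*}
\la_*=\frac{\ell^2}{16(\alpha-\alpha_1)}\in\Big[\frac{\la}{16},\frac{\la}{8}\Big].
\end{gather*}
The bounds above are the hypotheses of Lemma \ref{step} with parameter $\la_*.$ Hence
\begin{gather*}
|G_\alpha\tv(q)|\leq CB^{11}e^{-\delta\la/16}\leq e^{-\delta_1\la},
\end{gather*}
because $\la\geq B.$ This proves \eqref{induction}.

We may assume that $\rho_0\geq2.$ Starting from $\mathcal H(2B^3,B^{p-1}),$ we reach $\rho\leq2\rho_0$ after at most $3\log B/\log(1+\delta/2)$ applications of \eqref{induction}. By the choice of $p,$ we then still have $\Lambda\geq B.$ So $\mathcal H(2\rho_0,B)$ holds for all large $B.$ Now fix $q$ with $r^2(1-|y|^2)-t^2>2\rho_0$ and let $B\to\infty.$ Then $\Psi(q)>2\rho_0$ for large $B,$ and $G_{\ell(q)^2/B}\tv(q)\to v(q).$ It follows from \eqref{hyp} that $v(q)=0.$
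\end{proof}

To conclude we use the following theorem of Tataru \cite{tataru}. If a smooth solution $u$ of the wave equation on $\mr\times\intx$ vanishes in a neighborhood of $(-T,T)\times\{z_0\},$ then $u(t,z)=0$ whenever $|t|+d_g(z,z_0)<T.$

Let $f\in\mcs(X)$ be real and satisfy \eqref{decay}, with $p$ as in Lemma \ref{iterate}, and suppose that $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega.$ Let $y_0\in\Omega$ and $\eta>0.$ After $r$ is replaced by $r+s_0-\eta,$ the radiation field vanishes for $s<\eta$ and $y\in\Omega,$ and $h_0$ is unchanged. So Lemma \ref{iterate} applies. In terms of the original $r,$ it shows that $u$ vanishes near $(-T,T)\times\{(r,y_0)\},$ with $T=r+s_0-2\eta,$ for all large $r.$ By Tataru's theorem,
\begin{gather*}
f(z)=u(0,z)=0\quad\text{if } d_g(z,(r,y_0))<r+s_0-2\eta.
\end{gather*}
These balls increase with $r,$ and $y_0$ and $\eta$ are arbitrary. Therefore $f=0$ in $H(\Omega,s_0).$ By the reductions in Section \ref{prelim}, this proves Theorem \ref{local}, and with it Theorem \ref{global}.

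\section{The proof of Theorem \ref{sharp}}

Since $p$ is arbitrary, it is enough to construct an example with $|f|\leq Ce^{-cr^p}.$ The function $f$ will be harmonic in a sector of opening larger than $\pi.$

Let $\mathbb T=\mr/2\pi\mathbb Z,$ and let $X$ be the product of a closed disc and $\mathbb T^{n-2}.$ We use coordinates $\alpha\in\mr/10\mathbb Z$ and $\omega\in\mathbb T^{n-2}$ on $\p X.$ For large $r$ and $|\alpha|\leq4$ we consider metrics
\begin{gather}
g=dr^2+r^2(d\alpha^2+\Gamma),\qquad\Gamma^{-1}=\operatorname{diag}\big(A,(\det A)^{-1},1,\dots,1\big), \label{example}
\end{gather}
where $\Gamma$ is a metric on $\mathbb T^{n-2}$ and $A(r,\alpha,\omega_1,\omega_2)$ is a positive definite $2\times2$ matrix. Let $\tau=\log r.$ Since $\det\Gamma=1,$ a function $\phi(r,\alpha,\omega_1,\omega_2)$ is harmonic if
\begin{gather}
\mathcal M\phi+\dive_\omega(A\nabla_\omega\phi)=0,\qquad\mathcal M=\p_\tau^2+(n-2)\p_\tau+\p_\alpha^2. \label{harmonic}
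\end{gather}

\begin{lemma}\label{construct} There exist smooth real $A$ and $\phi,$ defined for large $r$ and $|\alpha|\leq4,$ which satisfy \eqref{harmonic} and have the following properties. All derivatives of $A-e^{6p\alpha}I$ are $O(r^{-\infty}),$ all derivatives of $\phi$ are $O(e^{-cr^p})$ for some $c>0,$ and $\phi(r,\alpha,\cdot)\not\equiv0$ for every $(r,\alpha).$
\end{lemma}
\begin{proof} Let $\xi=\tau-2\alpha,$ and let $F(\xi)$ be the solution near $\xi=0$ of
\begin{gather*}
F'^2+(3pF-2F')^2=2p^2,\qquad F(0)=1,\quad F'(0)=p.
\end{gather*}
Differentiating the equation gives $F''(0)=3p^2,$ so that
\begin{gather}
F(\xi)=e^{p\xi}+p^2\xi^2+O(\xi^3). \label{contact}
\end{gather}
The function $\Phi_0=-e^{3p\alpha}F(\xi)/(\sqrt2p)$ satisfies $|\nabla\Phi_0|^2=e^{6p\alpha},$ where $\nabla=(\p_\tau,\p_\alpha).$ On the line $\xi=0$ its gradient is parallel to $(1,1),$ and so is transversal to that line. Solving the transport equations along $\nabla\Phi_0$ and using Borel's lemma, we obtain a smooth function $\Phi(\xi,\alpha,\hbar)=\Phi_0+O(\hbar),$ defined for small $|\xi|$ and $|\alpha|\leq4,$ such that
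\begin{gather*}
|\nabla\Phi|^2+\hbar\mathcal M\Phi=e^{6p\alpha}+O(\hbar^\infty)
\end{gather*}
with all derivatives.

Let $m_j=j^4$ and define $\xi_j$ by $\sqrt2p\,e^{p\xi_j}=m_j.$ Then $d_j=\xi_{j+1}-\xi_j\sim4/(pj).$ On the strip $\xi_{j-1}\leq\xi\leq\xi_{j+1},$ $|\alpha|\leq4,$ the function $r$ is comparable to $j^{4/p}.$ For large $j$ we define on this strip
\begin{gather*}
b_j=\exp\big(m_j\Phi(\xi-\xi_j,\alpha,1/m_j)\big).
\end{gather*}
Then $\mathcal Mb_j=m_j^2(e^{6p\alpha}+\epsilon_j)b_j,$ where $\epsilon_j=O(j^{-\infty})$ with all derivatives. By \eqref{contact},
\begin{gather}
\log b_j=-e^{p(\tau+\alpha)}-\frac p{\sqrt2}\,m_je^{3p\alpha}(\xi-\xi_j)^2+O(j). \label{logb}
\end{gather}
Let $\chi_j(\xi)$ equal $1$ on $[\xi_j-\frac23d_{j-1},\xi_j+\frac23d_j]$ and be supported in $[\xi_j-\frac34d_{j-1},\xi_j+\frac34d_j].$ Let $\tilde\chi_j(\xi)$ equal $1$ on the support of $\chi_j$ and be supported in $(\xi_{j-1},\xi_{j+1}).$ We choose them with $l$-th derivatives $O(j^l).$ Write $\omega_{(j)}=\omega_1$ for odd $j$ and $\omega_{(j)}=\omega_2$ for even $j,$ and set
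\begin{gather*}
\phi=\sum_j\chi_jb_j\cos(m_j\omega_{(j)}).
\end{gather*}
At each point at most two terms are present, and at least one has $\chi_j=1.$ So $\phi(r,\alpha,\cdot)\not\equiv0.$ The decay of $\phi$ follows from \eqref{logb}, since derivatives cost only powers of $j.$

Let $A_0$ be obtained from $e^{6p\alpha}I$ by adding $\tilde\chi_j\epsilon_j$ to the diagonal entry that corresponds to $\omega_{(j)},$ for every $j.$ The strips with indices of the same parity have disjoint interiors, so
\begin{gather}
\mathcal M\phi+\dive_\omega(A_0\nabla_\omega\phi)=\sum_je_j\cos(m_j\omega_{(j)}),\qquad e_j=[\mathcal M,\chi_j]b_j. \label{error}
\end{gather}
The function $e_j$ is supported in the two strips where $\chi_j$ passes from $0$ to $1,$ and all these strips are disjoint. On each of the two there is $k=j\pm1$ with $\chi_k=1$ and $|\xi-\xi_j|\geq2|\xi-\xi_k|.$ Since $m_jd_j^2$ is comparable to $j^2,$ \eqref{logb} gives $b_j/b_k\leq e^{-cj^2}$ there. On this strip
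\begin{gather*}
\phi=b_k(\cos\vartheta+\beta\cos\vartheta'),\qquad\vartheta=m_k\omega_{(k)},\quad\vartheta'=m_j\omega_{(j)},\quad\beta=\chi_jb_j/b_k.
\end{gather*}
We remove the error with a matrix of the kind used in \cite{filonov,klp}. In the coordinates $(\omega_{(k)},\omega_{(j)}),$ let $\mathcal N$ be the symmetric matrix with entries
\begin{gather*}
\mathcal N_{11}=\frac{2\beta\sin^2\vartheta'-\cos\vartheta\cos\vartheta'}{m_k^2},\qquad\mathcal N_{12}=-\frac{2\sin\vartheta\sin\vartheta'}{m_jm_k},\qquad\mathcal N_{22}=0.
\end{gather*}
Then
\begin{gather*}
\mathcal N\nabla_\omega\phi=b_k\Big(\frac{\sin\vartheta\cos\vartheta\cos\vartheta'}{m_k},\ \frac{2\sin^2\vartheta\sin\vartheta'}{m_j}\Big),
\end{gather*}
and the divergence of this vector field is $b_k\cos\vartheta'.$ Let $A=A_0-(e_j/b_k)\mathcal N$ on each of these strips, and $A=A_0$ elsewhere. By \eqref{error}, equation \eqref{harmonic} holds. The correction is $O(j^{-\infty})$ with all derivatives, because $b_j/b_k\leq e^{-cj^2}.$ In particular $A$ is positive definite for large $r.$
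\end{proof}

By Lemma \ref{construct}, $\Gamma$ is $C^\infty$ in $x=1/r$ up to $x=0.$ Fix a large $r_1.$ Using a partition of unity, we choose a metric on $\intx$ which for $r>r_1$ has the form $dr^2+r^2(d\alpha^2+\Gamma),$ with $\Gamma$ smooth up to $x=0,$ and which agrees with \eqref{example} for $r>r_1$ and $|\alpha|\leq3.$ This metric is asymptotically Euclidean.

Let $f=\chi\phi,$ where the cutoff $\chi$ is smooth on $X,$ is supported in $\{r>r_1,\ |\alpha|<4\},$ and equals $1$ on $\mathcal U=\{r>2r_1,\ |\alpha|<3\}.$ Then $f\in\mcs(X),$ $|f|\leq Ce^{-cr^p},$ and $\Delta_gf=0$ in $\mathcal U.$

Let $\Omega=\{|\alpha|<1\}$ and $s_0=-2r_1,$ and let $z=(r,y)$ with $r>2r_1$ and $y\in\Omega.$ A curve that starts at $z$ and leaves $\mathcal U$ either reaches $r=2r_1$ or changes $\alpha$ by at least $2>\pi/2.$ Since $g\geq dr^2+r^2d\alpha^2,$ its length is at least $r+s_0$ in both cases. By finite speed of propagation,
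\begin{gather*}
\cos(t\sqrt{\Delta_g})f(z)=f(z)\quad\text{for } 0\leq t<r+s_0.
\end{gather*}
Since $f$ decays rapidly, Lemma \ref{bounds} shows that $\mcr_+(0,f)=0$ on $(-\infty,s_0)\times\Omega.$ On the other hand, each set $H(\Omega,s_1)$ contains all points $(r,y)$ with $y\in\Omega$ and $r$ large, and $f$ does not vanish identically there. This proves Theorem \ref{sharp}.

\end{document}
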